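\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title[Time-reversal in arbitrary domains]{Time-reversal of reflected Brownian motions in arbitrary domains}
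\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the time reversal of a Markovian semimartingale reflected Brownian motion (RBM) to be a semimartingale: the logarithmic gradient of the marginal density has to be integrable along the paths. The reversed reflection term is then the mirror image of the original one. Neither regularity of the domain or of the reflection, nor uniqueness in distribution, is required; the result holds for Brownian motion with a general singular drift of finite variation. We verify the condition in all convex and semiconvex domains, for oblique reflection that is \textsc{Dini} continuous in the position and \textsc{Lipschitz} in the normal. We also show that it can fail in the disc, for a continuous reflection field arbitrarily close to the normal one, and we find the exact moduli of continuity for which this happens.
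\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix $T\in(0,\infty)$ and a probability space $(\Omega,\fF,\pp)$ with a filtration $\mathbb F=\{\fF_t\}_{0\le t\le T}$ satisfying the usual conditions. Consider an adapted $\rr^d$-valued process
\begin{equation}\label{X}
X_t=X_0+W_t+K_t,\qquad 0\le t\le T,
\end{equation}
where $W$ is a standard $\mathbb F$-Brownian motion, and $K$ is continuous, starts at $0$, and has finite total variation $|K|$. Our principal example is a reflected Brownian motion (RBM) in the closure of an open set $G$, for which
\begin{equation}\label{RBM}
K_t=\int_0^t b(r,X_r)\,\dd r+\int_0^t\gamma_r\,\dd L_r .
\end{equation}
Here $b$ is bounded and measurable; $L$ is continuous, adapted and nondecreasing, starts at $0$, and grows only when $X\in\partial G$; and the progressively measurable process $\gamma$ gives the direction of reflection. Any constant nondegenerate covariance matrix is reduced to the identity by a linear change of coordinates.

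We study the process $\hat X_t:=X_{T-t}$, $0\le t\le T$, in the usual augmentation $\{\hat\fF_t\}$ of its own filtration.

\subsection{Time-Reversal}\label{sec1.0}

A reversed semimartingale need not be a semimartingale (\textsc{Walsh} \cite{Wa}). For diffusions without reflection, the reversed dynamics are known under \textsc{Lipschitz} conditions on the coefficients \cite{HP}, \cite{MNS}, and under a finite entropy condition \cite{F}, \cite{CCGL}. Reflection at a smooth boundary was treated by \textsc{Cattiaux} \cite{C} and \textsc{Petit} \cite{P}. For oblique reflection in domains with corners, there are the results of \textsc{Williams} \cite{Wi} on skew-symmetric data, and those of \textsc{Dub\'edat} \cite{D} and \textsc{Kager} \cite{K} on planar wedges.

\textsc{Shkolnikov \& Karatzas} \cite{SK} went beyond skew-symmetry in the orthant. They represent the law of a reversed stationary RBM by a density with respect to an auxiliary RBM with mirrored directions of reflection. For this they need a diagonally dominant covariance matrix, and positivity conditions on both the original and the mirrored reflection matrices. They obtain the semimartingale decomposition when the invariant density is positive and of class $C^2$ on the closed orthant. In their subsection 1.3 they raise the prospect of reversing a general RBM in a general domain, given suitable approximation and uniqueness theorems.

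We treat this general problem here, and use neither approximation nor uniqueness. Let $\fH_{r,t}$ be the completion of $\sigma(X_u:r\le u\le t)$.

\begin{asmp}\label{A1}
\begin{enumerate}[(i)]
\item For almost every $t$, the $\sigma$-algebras $\fF_t$ and $\fH_{t,T}$ are conditionally independent given $X_t$.
\item There is an open set $G\subset\rr^d$ such that $X_t\in G$ holds $\dd t\otimes\pp$-a.e., and $\ev\int_0^T\one_B(X_t)\,\dd|K|_t<\infty$ for every compact $B\subset G$.
\end{enumerate}
\end{asmp}

Part (i) is the simple \textsc{Markov} property. Part (ii) holds for every RBM, in any open set, that spends zero time on the boundary. It also holds, with $G=\rr^d$, whenever $\ev|K|_T<\infty$. Thus moving boundaries, permeable membranes and measure-valued drifts are allowed as well.

\subsection{The Main Results}\label{sec1.1}

Put $\cO=(0,T)\times\rr^d$. We say that a measurable function $u(t,x)$ is \emph{differentiable in measure}, and write $u\in\cM$, if there is a measurable vector field $\nabla u$ such that
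\[
|y|^{-1}\big(u(t,x+y)-u(t,x)-y\cdot\nabla u(t,x)\big)\longrightarrow0\qquad\text{as }y\to0,
\]
locally in \textsc{Lebesgue} measure in $(t,x)$. We shall see that, under Assumption \ref{A1}, the measure $\dd t\,\pp(X_t\in\dd x)$ has a density $p\in\cM$ on $\cO$. The \emph{score} is
\[
\fs:=\nabla p/p,
\]
with the convention, used throughout, that a quotient vanishes where its denominator does. For a RBM with constant drift, $p$ is smooth inside $G$ and $\fs$ is the usual $\nabla\log p$. A prime on a vector field denotes transposition.

\begin{thm}\label{main}
Under Assumption \ref{A1}, the process $\hat X$ is a semimartingale on $[0,T]$ if and only if
\begin{equation}\label{crit}
\int_0^T|\fs(t,X_t)|\,\dd t<\infty\qquad\text{a.s.}
\end{equation}
In this case there are a \textsc{Borel} field $\nu:\cO\to\rr^d$, with $|\nu|\in\{0,1\}$ and $\nu=0$ \textsc{Lebesgue}-a.e., and a standard $\{\hat\fF_t\}$-Brownian motion $\hat W$, such that
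\begin{equation}\label{decomp}
\hat X_t=\hat X_0+\hat W_t+\int_{T-t}^T\fs(r,X_r)\,\dd r+\int_{T-t}^T\big(2\,\nu\nu'-I\big)(r,X_r)\,\dd K_r .
\end{equation}
\end{thm}

The matrix $2\nu\nu'-I$ keeps the component along $\nu$ and changes the sign of the rest. Hence $\nu$ plays the role of a unit normal, although no boundary with a normal has been postulated. Since this matrix is orthogonal, time reversal preserves the total variation of the singular part of the drift, path by path. In particular, no new singular term can appear at edges or on any other exceptional set.

Our second result verifies \eqref{crit} for a large class of domains. We write points of $\rr^d$ as $x=(x',x_d)$.

\begin{asmp}\label{A2}
We have $d\ge2$. Near each boundary point, and in suitable orthonormal coordinates, $G=\{x_d>f(x')\}$, where $f+\Lambda|\cdot|^2/2$ is convex for some $\Lambda\ge0$. Let
\[
N(y)=\big\{(-\xi,1)/\sqrt{1+|\xi|^2}:\ \xi\in\partial f(y')\big\}
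\]
be the set of inward unit normals at $y\in\partial G$. There is a field $\Gamma(y,n)$, defined for $y\in\partial G$ and $n\in N(y)$, with $\Gamma(y,n)\cdot n=1$ and, locally,
\[
|\Gamma(y,n)-\Gamma(\tilde y,\tilde n)|\le\omega(|y-\tilde y|)+C\,|n-\tilde n|,\qquad\int_0^1\frac{\omega(r)}r\,\dd r<\infty,
\]
for a continuous nondecreasing $\omega$. Call the elements of the convex hull of $\{\Gamma(y,n):n\in N(y)\}$ the \emph{admissible directions} at $y$. For $\dd L$-a.e.\ $t$, the direction $\gamma_t$ is admissible at $X_t$.
\end{asmp}

All convex domains are allowed, and so are transversal intersections of finitely many $C^2$ domains. On the faces of such an intersection one may prescribe arbitrary \textsc{Dini} continuous fields with unit normal component. Indeed, take $\Gamma(y,n)=n+(I-nn')M(y)n$, where the matrix $M(y)$ sends the normal of each face through $y$ to the direction prescribed on that face. We call $y\in\partial G$ \emph{regular} if $N(y)$ consists of a single vector $n(y)$.

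\begin{thm}\label{corners}
Let $X$ be a RBM satisfying Assumptions \ref{A1}(i) and \ref{A2}, with any initial distribution. Then $\hat X$ is a semimartingale on $[0,T]$, and
\begin{equation}\label{decomp2}
\hat X_t=\hat X_0+\hat W_t+\int_{T-t}^T(\fs-b)(r,X_r)\,\dd r+\int_{T-t}^T\gamma^*_r\,\dd L_r ,
\end{equation}
where $\gamma_r^*=2\,n(X_r)-\gamma_r$ if $X_r$ is regular, and $\gamma^*_r=-\gamma_r$ otherwise.
\end{thm}

\begin{rem}
We do not assume that a RBM with directions $\gamma^*$ exists. To compare with \cite{SK}, take a RBM in the orthant with drift $\mathfrak b$, positive-definite covariance matrix $\mathfrak A=(\mathfrak a_{i,j})$ and completely-$S$ reflection matrix $\mathfrak R=(\mathfrak r_{i,j})$, as in \cite{TW}. Its local times do not charge the edges \cite{RW}. In the original coordinates, \eqref{decomp2} gives the drift $-\mathfrak b+\mathfrak A\nabla\log p$, and the direction $2(\mathfrak r_{j,j}/\mathfrak a_{j,j})\,\mathfrak Ae_j-\mathfrak Re_j$ on the $j$-th face.
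\end{rem}

Finally, \eqref{crit} can fail even in the unit disc $\mathbb D\subset\mathbb C$. Let $\theta:\partial\mathbb D\to(-\pi/2,\pi/2)$ be continuous, and denote its harmonic extension also by $\theta$. A \emph{stationary RBM with angle $\theta$} is a RBM in $\overline{\mathbb D}$ with
\begin{equation}\label{disc}
\dd X_t=\dd W_t-X_t\,e^{i\theta(X_t)}\,\dd L_t ,
\end{equation}
which satisfies Assumption \ref{A1}(i) and for which the law of $X_t$ does not depend on $t$.

\begin{thm}\label{sharp}
For every such $\theta$ there is a stationary RBM with angle $\theta$. The reversal of any such process is a semimartingale if and only if $\int_0^T|\nabla\theta(X_t)|\,\dd t<\infty$ a.s.

Let $\omega$ be a concave modulus of continuity. If
\begin{equation}\label{fern}
\int_0^{1/2}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,\dd r<\infty,
\end{equation}
then the reversal is a semimartingale for every $\theta$ with modulus $\omega$. If \eqref{fern} fails, then there are angles $\theta$ with modulus $\omega$, and with arbitrarily small supremum norm, for which it is not.
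\end{thm}

For $\omega(r)\asymp(\log(1/r))^{-\beta}$, condition \eqref{fern} reads $\beta>1/2$. In the counterexamples a RBM with the mirrored angle $-\theta$ exists, but the law of $\hat X$ is not absolutely continuous with respect to that of any semimartingale. A representation of the type found in \cite{SK} therefore cannot hold for all RBMs.

\subsection{Preview}\label{sec1.2}

As in \cite{HP}, the reversal formula comes from an integration by parts for the product of $p$ with a conditional expectation of the future. Here neither factor has any known regularity where $K$ acts. Section \ref{sec2} supplies a substitute, through two lemmas on the heat equation with measure data. Section \ref{sec3} relates derivatives in measure to quadratic covariations. Theorems \ref{main}, \ref{corners} and \ref{sharp} are proved in sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively.

Several ideas are borrowed. Step 1 of Lemma \ref{heat} is a parabolic version of estimates of \textsc{Haj\l asz} \cite{H} and \textsc{Ambrosio, Ponce \& Rodiac} \cite{APR}. Step 2 is an argument by \textsc{Lipschitz} truncation, modeled on the treatment of continuous local martingales in \cite{AGY}. Lemma \ref{mirror} is in the spirit of \textsc{De Philippis \& Rindler} \cite{DR}, and uses \textsc{Alberti}'s rank-one theorem \cite{A}. For normal reflection, a link between bounded variation and the semimartingale property goes back to \cite{CFW}. The invariant density in the disc is known from \cite{HLS}, \cite{BCMR}. Bounded analytic functions with non-integrable derivative were constructed by \textsc{Rudin} \cite{Ru}, and the square root in \eqref{fern} has a counterpart for \textsc{Besov} spaces of logarithmic smoothness \cite{CD}.

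We do not consider variable or degenerate covariance matrices. Nor do we know whether \eqref{fern} can replace the \textsc{Dini} condition in Theorem \ref{corners}.

\section{The heat equation with measure data}\label{sec2}

The operators $\nabla$, $\Delta$ and $\dv$ act on the space variable. We write $Du$ for the spatial gradient in the sense of distributions, and reserve $\nabla u$ for the gradient in measure. The heat kernel of $\partial_t-\Delta/2$ is $g(t,x)=g_t(x)$, extended by zero to $t\le0$.

We use the following consequences of the continuity of translations in measure. Membership in $\cM$ is a local property, and $\nabla u=0$ a.e.\ on $\{u=0\}$. The class $\cM$ is closed under extension by zero from an open set, and under sums, products and quotients, with the usual rules of differentiation. If $u,Du\in L^1_{\rm loc}$, then $\nabla u=Du$. Lastly, suppose that there are sets $E$ of arbitrarily small measure, such that each $u(t,\cdot)$ is \textsc{Lipschitz} off the $t$-section of $E$. Then $u\in\cM$ by the theorems of \textsc{Rademacher} and \textsc{Fubini}, and a.e.\ off $E$ the field $\nabla u$ is the gradient of any \textsc{Lipschitz} extension.

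\subsection{A Criterion for Bounded Variation}

\begin{lemma}\label{heat}
Let $U\subset\rr\times\rr^d$ be open and $c\ne0$. Suppose that $u\in L^1_{\rm loc}(U)$ satisfies
\[
\partial_tu-c\,\Delta u=\dv e+\alpha
\]
in the sense of distributions, for \textsc{Radon} measures $e$ and $\alpha$ with values in $\rr^d$ and $\rr$. Then $u\in\cM$. Moreover, $Du$ is a \textsc{Radon} measure if and only if $\nabla u\in L^1_{\rm loc}(U)$. In this case $\nabla u$ is the density of the absolutely continuous part of $Du$, and the singular part obeys
\begin{equation}\label{sing}
|D^su|\le C_d\,|c|^{-1}\,|e| .
\end{equation}
\end{lemma}

\begin{proof}
A linear change of time, reversing its direction if $c<0$, reduces matters to $c=1/2$. Fix an open set $V\Subset U$, and put
\[
\|e\|=|e|(V),\qquad v=\sum_i\partial_ig*(e_i\one_V).
\]
On $V$, the function $u-v-g*(\alpha\one_V)$ solves the heat equation, so it is smooth. Since $\nabla g$ is integrable over bounded time intervals, $D(u-v)\in L^1_{\rm loc}(V)$. It is therefore enough to study $v$.

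\smallskip\noindent\textit{Step 1.} We claim that for every $\lambda>0$ there is a set $E_\lambda$ with
\begin{equation}\label{lusin}
|E_\lambda|\le C\|e\|/\lambda,
\end{equation}
off whose $t$-section $v(t,\cdot)$ is $C\lambda$-\textsc{Lipschitz}, for each $t$. Here $C$ depends only on $d$. This will prove that $u\in\cM$.

The \textsc{Calder\'on-Zygmund} decomposition with respect to parabolic dyadic cubes gives $e\one_V=f+\sum_{j\ge1}b_j$. Here $f$ is a function with $\|f\|_2^2\le C\lambda\|e\|$. The measure $b_j$ has total mass zero, and is carried by a cube $Q_j$ of side $r_j$ in space and $r_j^2$ in time. We have $\sum_j|Q_j|\le\|e\|/\lambda$ and $\sum_j\|b_j\|\le2\|e\|$. Accordingly, $v=v_0+\sum_{j\ge1}v_j$ a.e.

By \textsc{Plancherel}'s theorem, $\|Dv_0\|_2\le C\|f\|_2$. Let $h_0$ be the spatial maximal function of $|Dv_0|$, so that $|\{h_0>\lambda\}|\le C\|e\|/\lambda$. Outside a null set, the standard pointwise inequality for \textsc{Sobolev} functions gives
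\begin{equation}\label{haj}
|v_j(t,x)-v_j(t,y)|\le C\,|x-y|\,\big(h_j(t,x)+h_j(t,y)\big)
\end{equation}
for $j=0$.

For $j\ge1$, let $\varrho_j$ be the parabolic distance to the center of $Q_j$. Because $b_j$ has mass zero, we have on $\{\varrho_j\ge C_0r_j\}$, for a suitable dimensional constant $C_0$,
\[
|v_j|\le C\|b_j\|\,r_j\,\varrho_j^{-d-2},\qquad|\nabla v_j|\le C\|b_j\|\,r_j\,\varrho_j^{-d-3}.
\]
Set $h_j=\|b_j\|\,r_j\,\varrho_j^{-d-3}\,\one_{\{\varrho_j\ge2C_0r_j\}}$; then $\int h_j\le C\|b_j\|$. The inequality \eqref{haj} holds whenever $\varrho_j(t,y)\ge\varrho_j(t,x)\ge2C_0r_j$. To see this, use the bound on $\nabla v_j$ if $|x-y|\le\varrho_j(t,x)/2$, and the bound on $v_j$ otherwise. The claim follows if we let $E_\lambda$ be the union of $\{h_0>\lambda\}$, of $\{\sum_{j\ge1}h_j>\lambda\}$, of the sets $\{\varrho_j<2C_0r_j\}$, and of a null set.

\smallskip\noindent\textit{Step 2.} Suppose that $\nabla u\in L^1_{\rm loc}(U)$, so that $\nabla v\in L^1_{\rm loc}(V)$. Fix $\varphi\in C_c^\infty(V;\rr^d)$. Let $v^\lambda$ be $v$ truncated at $\pm\sqrt\lambda$. For each $t$, extend $v^\lambda(t,\cdot)$ from the complement of the section of $E_\lambda$ to a $C\lambda$-\textsc{Lipschitz} function bounded by $\sqrt\lambda$. Integrate this extension by parts against $\varphi(t,\cdot)$, estimate the contribution of the section, and integrate in $t$. This yields
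\[
\Big|\int_{E_\lambda^c}\big(v^\lambda\dv\varphi+\one_{\{|v|<\sqrt\lambda\}}\nabla v\cdot\varphi\big)\Big|\le\big(\sqrt\lambda\,\|\dv\varphi\|_\infty+C\lambda\,\|\varphi\|_\infty\big)\,|E_\lambda| .
\]
Letting $\lambda\to\infty$, we obtain from \eqref{lusin} and dominated convergence
\[
\Big|\int(v\dv\varphi+\nabla v\cdot\varphi)\Big|\le C\,\|e\|\,\|\varphi\|_\infty .
\]
Thus $m:=Du-\nabla u$ is a measure with $|m|(V)\le C|e|(V)$. As $V$ is arbitrary, $|m|\le C|e|$.

\smallskip\noindent\textit{Step 3.} Suppose that $Du$ is a \textsc{Radon} measure. Spatial mollification and \textsc{Fatou}'s lemma show that $u(t,\cdot)\in BV_{\rm loc}$ for a.e.\ $t$, with $Du=\dd t\otimes Du(t,\cdot)$. The density of the absolutely continuous part of the derivative of a $BV$ function is its approximate gradient \cite[Theorem 3.83]{AFP}. By Step 1, this approximate gradient equals $\nabla u$. Hence $\nabla u\in L^1_{\rm loc}(U)$, and $m=\dd t\otimes D^su(t,\cdot)=D^su$. Now \eqref{sing} follows from Step 2.
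\end{proof}

\subsection{The Mirror Law}

\begin{lemma}\label{mirror}
Let $\cV$ be a countable vector space over the rationals, consisting of triples $(u,\kappa,\alpha)$ such that $u\in L^1(\cO)$, the distributions $Du$, $\kappa$, $\alpha$ are finite measures on $\cO$, and
\begin{equation}\label{FP}
\partial_tu=\tfrac12\Delta u-\dv\kappa+\alpha .
\end{equation}
Then there is a \textsc{Borel} field $\nu$, with $|\nu|\in\{0,1\}$ and $\nu=0$ \textsc{Lebesgue}-a.e., such that $D^su=2\,\nu\nu'\kappa$ for all $(u,\kappa,\alpha)\in\cV$.
\end{lemma}

\begin{proof}
Enumerate the elements of $\cV$, and choose weights $c_i>0$ for which the singular measure $\varpi=\sum_ic_i|D^su_i|$ is finite. For a given triple, let $m$ and $k$ be the densities with respect to $\varpi$ of $D^su$ and of the $\varpi$-absolutely continuous part of $\kappa$. Outside a single $\varpi$-null set, they depend linearly on the triple.

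For an antisymmetric matrix $S$ we have $\dv(S\,Du)=0$. Thus \eqref{FP} can be written, for any $c\ne0$, as
\[
\partial_tu-c\,\Delta u=\dv\Big(\big((\tfrac12-c)I+S\big)Du-\kappa\Big)+\alpha .
\]
By \eqref{sing},
\[
|c|\,|m|\le C_d\,\big|(\tfrac12-c)\,m+Sm-k\big|\qquad\varpi\text{-a.e.}
\]
Outside one null set this holds for all rational $c$ and $S$, hence for all $c$ and $S$. At a point where $m\ne0$, the choice
\[
c=\frac12-\frac{k\cdot m}{|m|^2},\qquad S=\frac{km'-mk'}{|m|^2}
\]
makes the right-hand side vanish, so this $c$ is zero. We have shown that
\begin{equation}\label{quad}
m\cdot(m-2k)=0\qquad\varpi\text{-a.e., for every triple.}
\end{equation}

\textsc{Alberti}'s theorem \cite{A} states that, for a vector-valued $BV$ function $w$, the density of $D^sw$ with respect to $|D^sw|$ has rank one $|D^sw|$-a.e. Apply it to $(u_i,u_j)(t,\cdot)$ for a.e.\ $t$. It follows that, at $\varpi$-a.e.\ point, the vectors $m_i$ are parallel. They do not all vanish, by the definition of $\varpi$. Let $\nu$ be the direction of the first nonzero one.

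Now \eqref{quad} says that the product of the linear functionals $\nu\cdot m$ and $\nu\cdot(m-2k)$ vanishes on $\cV$. The first functional is not identically zero, and a vector space is never the union of two proper subspaces. So the second one vanishes identically, which means that $m=2\nu\nu'k$.

Finally, choose a \textsc{Borel} set $\Sigma$ that carries $\varpi$, and is null for \textsc{Lebesgue} measure and for the $\varpi$-singular parts of all the $\kappa_i$. Set $\nu=0$ off $\Sigma$.
\end{proof}

\section{Gradients along the paths}\label{sec3}

Call a c\`adl\`ag process $Z$ with values in $[0,1]$ a \emph{weight}, if it is a submartingale or a supermartingale. In its \textsc{Doob-Meyer} decomposition $Z=Z_0+M^Z+V^Z$, both the martingale $M^Z$ and the monotone process $V^Z$ are square-integrable. Consequently,
\begin{equation}\label{energy}
\sup_{0<h<T}\ \frac1h\ \ev\int_0^{T-h}|Z_{t+h}-Z_t|^2\,\dd t<\infty .
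\end{equation}
Note that \eqref{energy} is unaffected by time reversal.

\subsection{Small Increments}

The two lemmas of this subsection use only \eqref{X}, and not Assumption \ref{A1}. Let $\cN$ be the standard Gaussian law, and put
\[
\mu=\dd t\,\pp(X_t\in\dd x),\qquad\xi^h_t=h^{-1/2}(X_{t+h}-X_t).
\]

\begin{lemma}\label{small}
Let $\mu_h$ be the image of $\dd t\otimes\pp$ on $(0,T-h)\times\Omega$ under $(t,X_t,\xi^h_t)$. Then $\mu_h\to\mu\otimes\cN$ in total variation as $h\downarrow0$, and $\mu$ is absolutely continuous.
\end{lemma}

\begin{proof}
Stopping $K$ when $|K|$ reaches a large level alters $X$ only on an event of small probability. We may thus assume that $|K|_T$ is bounded. Let $\varphi$ be continuous with $|\varphi|\le1$, and put $\psi=\varphi(t,X_t,h^{-1/2}(\cdot-X_t))$. Apply \textsc{It\^o}'s formula to $(g_{t+h-r}*\psi)(X_r)$ for $t\le r<t+h$. Since $|\nabla g_\tau*\psi|\le\tau^{-1/2}$, we get
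\[
\Big|\ev\,\varphi(t,X_t,\xi^h_t)-\ev\!\int\!\varphi(t,X_t,\xi)\,\cN(\dd\xi)\Big|\le\ev\int_t^{t+h}\frac{\dd|K|_r}{\sqrt{t+h-r}}\,.
\]
Integration in $t$ gives $\|\mu_h-\mu\otimes\cN\|\le2\sqrt h\,\ev|K|_T+h$.

The map $(t,x,\xi)\mapsto(t+h,x+\sqrt h\,\xi)$ sends $\mu_h$ to the restriction of $\mu$ to $\{t>h\}$, and sends $\mu\otimes\cN$ to an absolutely continuous measure. Hence $\mu$ is a limit in total variation of absolutely continuous measures.
\end{proof}

\begin{lemma}\label{cov}
Let $f\in\cM$ be bounded, and suppose that $Z_t=f(t,X_t)$ satisfies \eqref{energy}. Then $\int_\cO|\nabla f|^2\,\dd\mu<\infty$. If $f(t,X_t)$ agrees $\dd t\otimes\pp$-a.e.\ with a weight $Z$, then
\[
\dd\langle Z,W\rangle_t=\nabla f(t,X_t)\,\dd t .
\]
\end{lemma}

\begin{proof}
As $h\downarrow0$, the functions
\[
h^{-1/2}\big(f(t+h,x+\sqrt h\,\xi)-f(t+h,x)\big)-\xi\cdot\nabla f(t,x)
\]
tend to zero locally in \textsc{Lebesgue} measure, hence in $\mu\otimes\cN$-measure. By Lemma \ref{small}, their values at $(t,X_t,\xi_t^h)$ tend to zero in $\dd t\otimes\pp$-measure. So does $\xi^h-\zeta^h$, where $\zeta^h_t=h^{-1/2}(W_{t+h}-W_t)$. Put
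\[
c^h_t=h^{-1/2}\big(f(t+h,X_t)-f(t,X_t)\big),
\]
which is $\fF_t$-measurable. We have shown that
\[
\eps^h_t:=h^{-1/2}(Z_{t+h}-Z_t)-c^h_t-\zeta^h_t\cdot\nabla f(t,X_t)\longrightarrow0\qquad\text{in measure.}
\]
In view of \eqref{energy}, it follows that $c^h$ is bounded in measure as $h\downarrow0$.

For fixed $R$, let $B_h=\{|c^h_t|+|\nabla f(t,X_t)|\le R\}$. Then $\eps^h\one_{B_h}$ is bounded in $L^2(\dd t\otimes\pp)$ and tends to zero in measure. As $\zeta^h$ is standard Gaussian, $\eps^h\zeta^h\one_{B_h}\to0$ in $L^1$. Conditioning on $\fF_t$ and letting $R\to\infty$, we find
\begin{equation}\label{eta}
\eta^h_t:=h^{-1}\,\ev\big[(Z_{t+h}-Z_t)(W_{t+h}-W_t)\,\big|\,\fF_t\big]\longrightarrow\nabla f(t,X_t)\qquad\text{in measure.}
\end{equation}
Since $|\eta_t^h|^2\le h^{-1}\ev[|Z_{t+h}-Z_t|^2\,|\,\fF_t]$, \textsc{Fatou}'s lemma gives the first assertion.

If $Z$ is a weight, then $\dd\langle Z,W\rangle_t=\eta_t\,\dd t$ with $\eta\in L^2(\dd t\otimes\pp)$. The contribution of $M^Z$ to $\eta_t^h$ is $\ev[h^{-1}\int_t^{t+h}\eta_r\,\dd r\,|\,\fF_t]$, which tends to $\eta$ in $L^2$. The contribution of $V^Z$ has $L^1$-norm at most
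\[
\ev\Big[\,|V^Z_T|\sup_{|r-t|\le h}|W_r-W_t|\,\Big]\longrightarrow0 .
\]
Comparison with \eqref{eta} completes the proof.
\end{proof}

\subsection{Weighted Densities}

From now on Assumption \ref{A1} is in force. For a weight $Z$, let $q^Z$ be the density of $\dd t\,\ev[Z_t;X_t\in\dd x]$. Thus $0\le q^Z\le p=q^1$. Define measures by
\begin{align*}
\int\varphi\,\dd\kappa^Z&=\ev\int_0^T\varphi(t,X_t)\,\big(Z_t\,\dd K_t+\dd\langle Z,W\rangle_t\big),\\
\int\varphi\,\dd\alpha^Z&=\ev\int_0^T\varphi(t,X_t)\,\dd V^Z_t .
\end{align*}
These are \textsc{Radon} measures on $(0,T)\times G$, and finite measures on $\cO$ if $\ev|K|_T<\infty$. \textsc{It\^o}'s formula for $Z_t\,\varphi(t,X_t)$ shows that $(q^Z,\kappa^Z,\alpha^Z)$ satisfies \eqref{FP} on the respective set. Since $q^Z$ vanishes off $G$, Lemma \ref{heat} gives
\begin{equation}\label{qZ}
q^Z\in\cM\quad\text{for every weight }Z .
\end{equation}
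In particular $p\in\cM$, as asserted in the introduction.

We record two facts about the filtrations. First, $\hat\fF_{T-t}=\fH_{t,T}$ for all but countably many $t$, because $L^2(\fH_{0,T})$ is separable. Hence $\hat X$ satisfies Assumption \ref{A1}(i) too.

Secondly, $K$ and $W$ are \emph{additive}, in the sense that their increments over $[r,t]$ are $\fH_{r,t}$-measurable. Indeed, by the \textsc{Markov} property, bounded martingales of the filtration $\{\fH_{r,t+}\}_{t\ge r}$ are $\mathbb F$-martingales on $[r,T]$. By \textsc{Stricker}'s theorem $X$ is a semimartingale in this smaller filtration, and its two canonical decompositions must then coincide. Continuity allows us to replace $t+$ by $t$. The same argument applies to $\hat X$ whenever it is a semimartingale.

\begin{lemma}\label{back}
Let $A$ be continuous, adapted and nondecreasing with $A_0=0$, and put $w=q^{\exp(-A)}/p\in\cM$. Then $w(T-t,\hat X_t)$ agrees a.e.\ with the $\{\hat\fF_t\}$-weight
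\[
\hat Z_t=\ev\big[e^{-A_{T-t}}\,\big|\,\hat\fF_t\big].
\]
Moreover, $\int_\cO p\,|\nabla w|^2<\infty$, and $\int_0^T|(\nabla w/w)(t,X_t)|\,\dd t<\infty$ a.s.
\end{lemma}

\begin{proof}
The first assertion follows from the \textsc{Markov} property; $\hat Z$ is a submartingale because $A$ is nondecreasing. Thus $w(t,X_t)$ satisfies \eqref{energy}, and the first part of Lemma \ref{cov}, applied to $X$, gives the second assertion. For the third, note that $\hat Z_t\ge\ev[e^{-A_T}|\hat\fF_t]$. The paths of this martingale are bounded away from zero, since its terminal value is strictly positive.
\end{proof}

\section{Proof of the main result}\label{sec4}

\noindent\textit{Proof of Theorem \ref{main}. Step 1.} We first establish \eqref{decomp} under the conditions
\begin{equation}\label{int}
\ev|K|_T<\infty,\qquad\int_\cO|\nabla p|=\ev\int_0^T|\fs(t,X_t)|\,\dd t<\infty .
\end{equation}
For each rational multiple $t\in(0,T]$ of $T$, choose a countable $\pi$-system that contains $\Omega$ and generates $\fH_{t,T}$ up to null sets. For an event $F$ in this system, consider the weight
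\[
Z_r=\pp(F\,|\,\fF_r)\,\one_{\{r<t\}} .
\]
By the \textsc{Markov} property and \eqref{qZ}, we have $Z_r=v(r,X_r)$ a.e., with $v=q^Z/p\in\cM$. Lemma \ref{cov} and \eqref{int} show that
\[
\nabla q^Z=p\,\nabla v+v\,\nabla p\in L^1(\cO).
\]
By Lemma \ref{heat}, $Dq^Z$ is a finite measure. Let $\cV$ be the rational span of all the triples $(q^Z,\kappa^Z,\alpha^Z)$ so obtained, and let $\nu$ be the field of Lemma \ref{mirror}. Then
\[
Dq^Z=p\,\nabla v+v\,\nabla p+2\,\nu\nu'\kappa^Z .
\]

Since $q^Z$ is integrable, this measure gives total mass zero to $(r,t)\times\rr^d$, for every $r<t$. By Lemma \ref{cov}, the mass of the first term is
\[
\ev\big[\langle Z,W\rangle_t-\langle Z,W\rangle_r\big]=\ev\big[\one_F(W_t-W_r)\big].
\]
The mass of the second is $\ev[\one_F\int_r^t\fs(u,X_u)\,\dd u]$. In the third, the covariation part of $\kappa^Z$ does not contribute, as $\nu=0$ a.e. By optional projection, its mass is $2\,\ev[\one_F\int_r^t\nu\nu'(u,X_u)\,\dd K_u]$. Therefore the process
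\[
Y_t:=W_t+\int_0^t\fs(u,X_u)\,\dd u+2\int_0^t\nu\nu'(u,X_u)\,\dd K_u
\]
satisfies $\ev[Y_t-Y_r\,|\,\fH_{t,T}]=0$ for all $r<t$ and all $t$ as above.

This process is additive and continuous, and $\sup_t|Y_t|$ is integrable. It follows that $\hat W_t:=Y_{T-t}-Y_T$ is a continuous $\{\hat\fF_t\}$-martingale. Its quadratic variation is $tI$, so it is a Brownian motion. Substituting the definition of $Y$ into \eqref{X} gives \eqref{decomp}.

\medskip\noindent\textit{Step 2.} Next we describe a change of measure. Let $A$ be a continuous, nondecreasing, additive process with $A_0=0$ and $|K|_T\le A_T<\infty$. Define the equivalent probability measure $\qq=c\,e^{-A_T}\,\pp$. For each $t$, its density is the product of an $\fF_t$-measurable and an $\fH_{t,T}$-measurable factor. Thus Assumption \ref{A1}(i) holds under $\qq$.

The weight $Z_t=\ev[e^{-(A_T-A_t)}|\fF_t]$ agrees a.e.\ with $v(t,X_t)$, where $v=q^Z/p\in\cM$. With $w$ as in Lemma \ref{back}, the marginal density under $\qq$ is $p^\qq=c\,p\,v\,w$. Both $v$ and $w$ are positive $\mu$-a.e. Writing $\beta_t=(\nabla v/v)(t,X_t)$ and $\hat\beta_t=(\nabla w/w)(t,X_t)$, we get
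\begin{equation}\label{scoreQ}
\fs^\qq(t,X_t)=\fs(t,X_t)+\beta_t+\hat\beta_t .
\end{equation}
Lemmas \ref{cov} and \ref{back} give
\begin{equation}\label{betas}
\ev^\qq\int_0^T\big(|\beta_t|+|\hat\beta_t|\big)\,\dd t\le c\int_\cO p\,\big(|\nabla v|+|\nabla w|\big)<\infty .
\end{equation}

The density process of $\qq$ in $\mathbb F$ is $c\,e^{-A_t}Z_t$. By \textsc{Girsanov}'s theorem and Lemma \ref{cov}, the finite variation part of $X$ under $\qq$ is
\begin{equation}\label{KQ}
K^\qq_t=K_t+\int_0^t\beta_r\,\dd r .
\end{equation}
As $\ev^\qq A_T<\infty$, we have $\ev^\qq|K^\qq|_T<\infty$. In particular, all of Assumption \ref{A1} holds under $\qq$.

Suppose now that $\hat X$ is a semimartingale. Its quadratic variation is $tI$, so under $\pp$ it has the form \eqref{X}, with some finite variation part $\hat K$. The density process of $\qq$ in $\{\hat\fF_t\}$ is $c\,e^{-(A_T-A_{T-t})}\hat Z_t$. Applying Lemma \ref{cov} to $\hat X$, we find in the same way
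\begin{equation}\label{KhatQ}
\hat K^\qq_t=\hat K_t+\int_{T-t}^T\hat\beta_r\,\dd r .
\end{equation}

\medskip\noindent\textit{Step 3.} Assume \eqref{crit}, and take $A_t=|K|_t+\int_0^t|\fs(r,X_r)|\,\dd r$. By \eqref{scoreQ} and \eqref{betas}, the conditions \eqref{int} hold under $\qq$. By Step 1, $\hat X$ is a semimartingale under $\qq$, hence under $\pp$, and
\[
\hat K^\qq_t=\int_{T-t}^T\fs^\qq(r,X_r)\,\dd r+\int_{T-t}^T(2\nu\nu'-I)(r,X_r)\,\dd K^\qq_r .
\]
Insert \eqref{scoreQ}, \eqref{KQ} and \eqref{KhatQ}. Since $\nu(r,X_r)=0$ for a.e.\ $r$, the terms in $\beta$ and $\hat\beta$ cancel, and \eqref{decomp} remains.

\medskip\noindent\textit{Step 4.} Conversely, assume that $\hat X$ is a semimartingale, and take
\[
A_t=|K|_t+|\hat K|_T-|\hat K|_{T-t}.
\]
By Step 2, both $K^\qq$ and $\hat K^\qq$ have $\qq$-integrable variation. For $\varphi\in C_c^\infty(\cO)$, a comparison of \textsc{Riemann} sums with left and right endpoints gives
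\[
\int_0^T\varphi(t,X_t)\,\dd X_t+\int_0^T\varphi(T-t,\hat X_t)\,\dd\hat X_t=-\int_0^T\nabla\varphi(t,X_t)\,\dd t .
\]
Taking expectations under $\qq$, we obtain $|\int_\cO p^\qq\,\nabla\varphi|\le C\|\varphi\|_\infty$. So $Dp^\qq$ is a finite measure, and $\nabla p^\qq\in L^1(\cO)$ by Lemma \ref{heat}. In other words, $\ev^\qq\int_0^T|\fs^\qq(t,X_t)|\,\dd t<\infty$. Together with \eqref{scoreQ} and \eqref{betas}, this proves \eqref{crit}. \hfill$\Box$

\section{Semiconvex domains}\label{sec5}

We turn to Theorem \ref{corners}. By Lemma \ref{small} the process spends zero time on $\partial G$, so Assumption \ref{A1} holds. The \textsc{Girsanov} transformation that removes $b$ has a multiplicative density. It therefore preserves the \textsc{Markov} property, as well as the semimartingale property of $\hat X$. Until Step 4 below we may thus take $b=0$.

\subsection{Preparations}

Put $q_t(\dd x)=\ev[e^{-L_t};X_t\in\dd x]$. The density $q=q^{\exp(-L)}$ solves the heat equation in $(0,T)\times G$, and is smooth there. We shall prove that
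\begin{equation}\label{goal}
\int_0^T\!\!\int_B|\nabla q|\,\dd x\,\dd t<\infty\qquad\text{for every bounded \textsc{Borel} set }B\subset G .
\end{equation}
This says that $\ev\int_0^Te^{-L_t}\,|(\nabla q/q)(t,X_t)|\,\one_B(X_t)\,\dd t<\infty$. Paths are bounded, and $\fs=\nabla q/q-\nabla w/w$ with $w=q/p$. Hence \eqref{goal} and Lemma \ref{back} imply \eqref{crit}.

For $\varphi\in C^{1,2}$ with compact spatial support, \textsc{It\^o}'s formula gives
\begin{equation}\label{ito}
\begin{split}
\int\varphi(t,\cdot)\,\dd q_t-\int\varphi(0,\cdot)\,\dd q_0={}&\int_0^t\!\!\int\big(\partial_r+\tfrac12\Delta\big)\varphi\,\dd q_r\,\dd r\\
&+\ev\int_0^te^{-L_r}\big(\gamma_r\cdot\nabla\varphi-\varphi\big)(r,X_r)\,\dd L_r .
\end{split}
\end{equation}
Introduce the finite measures on $\rr^d$
\[
\pi=\int_0^Tq_t\,\dd t,\qquad\sigma(B)=\ev\int_0^Te^{-L_t}\one_B(X_t)\,\dd L_t,\qquad\alpha=q_0+q_T+\sigma .
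\]
For $\varphi$ independent of time, \eqref{ito} implies
\begin{equation}\label{ito2}
\frac12\int\Delta\varphi\,\dd\pi+\ev\int_0^Te^{-L_t}\,\gamma_t\cdot\nabla\varphi(X_t)\,\dd L_t\le\int|\varphi|\,\dd\alpha .
\end{equation}

Let $\delta$ be the distance to $\partial G$. We work in a chart around a boundary point, which we take as the origin. In this chart $f=f_0-\Lambda|\cdot|^2/2$, where $f_0$ may be taken convex and \textsc{Lipschitz} on all of $\rr^{d-1}$. Define
\[
\osc(x,r)=r+\omega(r)+\diam\partial f_0\big(\overline B(x',r)\big).
\]
This is nondecreasing in $r$, and $\osc(y,r)\le\osc(x,r+|x-y|)$. After replacing $\omega(r)$ by $\omega(Cr)$, we have the following estimates. Let $y,\tilde y$ be boundary points in the chart with $y',\tilde y'\in\overline B(x',r)$. Let $\gamma,\tilde\gamma$ be admissible at $y,\tilde y$, and let $\tilde n\in N(\tilde y)$. Then
\begin{equation}\label{flat}
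|\gamma-\tilde\gamma|\le C\osc(x,r),\qquad|(y-\tilde y)\cdot\tilde n|\le C\osc(x,r)\,|y'-\tilde y'| .
\end{equation}

Let $C_\Gamma\ge1$ bound the admissible directions in the chart, and fix $m\ge4$ with
\begin{equation}\label{m}
(m-1)/2-C_\Gamma\sqrt{8m+8}\ge1 .
\end{equation}
Then fix $\eps>0$, small in terms of $m$ and the chart, and put $U=B(0,5\eps)$. The \emph{scale of flatness}
\[
\rho(x)=\sup\{r>0:\osc(x,r)\le\eps\}\qquad(\sup\emptyset:=0)
\]
is $1$-\textsc{Lipschitz} and at most $\eps$. We have $\osc(x,r)\le\eps$ for $r<\rho(x)$, and $\osc(x,r)>\eps$ for $r>\rho(x)$.

\subsection{Proof of Theorem \ref{corners}}

\noindent\textit{Step 1.} We show that, for every $k\ge1$,
\begin{equation}\label{curv}
\int_{G\cap U}\frac{\osc(x,k\delta(x))}{\delta(x)}\,\pi(\dd x)<\infty .
\end{equation}
The function $\Psi(x',h)=\int f_0(x'+hz)\,\cN(\dd z)$ is jointly convex and \textsc{Lipschitz}. For $h>0$ it is smooth and satisfies $\partial_h\Psi=h\,\Delta_{x'}\Psi$. If $\ell$ is an affine function supporting $f_0$ at $x'$, convexity in $h$ gives
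\begin{align*}
h^2\Delta_{x'}\Psi(x',h)&\ge\Psi(x',h)-f_0(x')=\int(f_0-\ell)(x'+hz)\,\cN(\dd z)\\
&\ge c_k\sup_{B(x',2kh)}(f_0-\ell)\ \ge\ c_k'\,h\,\diam\partial f_0\big(\overline B(x',kh)\big).
\end{align*}
In the second line we used that the supremum of a nonnegative convex function over $B(x',2kh)$ is at most a constant times its mean over $B(x',3kh)$.

Now set
\[
F(x',h)=\Psi(x',h)+\int_0^h\!\!\int_0^a\frac{\omega(kr)}r\,\dd r\,\dd a-C_1h .
\]
For large $C_1$, on the bounded range of $h$ that concerns us, $F$ is convex, \textsc{Lipschitz} and decreasing in $h$. The trace of its Hessian is at least $c\osc(x,kh)/h-C$.

Take smooth functions $f^j<f$ converging uniformly to $f$, with uniformly bounded gradients and with Hessians at least $-\Lambda I$. Put
\[
h_j(x)=x_d-f^j(x'),\qquad\varphi_j(x)=F(x',h_j(x)).
\]
The functions $\varphi_j$ are $C^2$ near $\overline G$ in the chart, and $\varphi_j$, $\nabla\varphi_j$ are uniformly bounded. The maps $x\mapsto(x',h_j(x))$ are uniformly bi-\textsc{Lipschitz}, and $\partial_hF\cdot\Delta h_j\ge-C$. Therefore
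\[
\Delta\varphi_j(x)\ge c\,(\operatorname{tr}\operatorname{Hess}F)(x',h_j(x))-C .
\]
Apply \eqref{ito2} to $\chi\varphi_j$, where $\chi$ is a cut-off function supported in the chart and equal to $1$ on $U$. By \textsc{Fatou}'s lemma, $\osc(x,kh)/h$ is $\pi$-integrable over $G\cap U$, with $h=x_d-f(x')$. Since $\delta\le h\le C\delta$, this is \eqref{curv}.

\medskip\noindent\textit{Step 2.} Next we prove
\begin{equation}\label{two}
\int_{B(0,2\eps)}\int_0^{\rho(y)/(3m)}\osc(y,r)\,\frac{\dd r}r\,\sigma(\dd y)<\infty,\qquad\int_{G\cap B(0,2\eps)}\frac{\dd\pi}{\delta+\rho}<\infty .
\end{equation}
The tool is the following inequality, for $y\in\partial G\cap B(0,3\eps)$ and $0<r\le\rho(y)/(3m)$:
\begin{equation}\label{barrier}
\sigma\big(B(y,2r)\big)+\frac{\pi\big(B(y,2r)\big)}r\le\frac Cr\,\pi\big(B(y,3mr)\cap\{\delta\ge r\}\big)+C\,r\,\alpha\big(B(y,3mr)\big).
\end{equation}

To prove it, measure lengths in units of $r$. Take $n\in N(y)$ and $z=y+mn$, and put
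\[
\varphi(x)=\big((m+3)^2-|x-z|^2\big)_+^{\,l},\qquad l=d\,(m+3)^2 .
\]
Then $\Delta\varphi\ge0$ off $B(z,1)$, $\Delta\varphi\ge c$ on $B(y,2)$, and $\Delta\varphi\ge-C$ everywhere.

Let $x$ be a boundary point in the support of $\varphi$, and let $\gamma$ be admissible at $x$. For small $\eps$, \eqref{flat} gives $|(x-y)\cdot n|\le1$ and $\gamma\cdot n\ge1/2$. So $(z-x)\cdot n\ge m-1$, and the component of $z-x$ orthogonal to $n$ has length at most $\sqrt{8m+8}$. In particular $\delta\ge1$ on $B(z,1)$, and \eqref{m} yields $\gamma\cdot(z-x)\ge1$. Hence $\gamma\cdot\nabla\varphi\ge0$ on $\partial G$, and $\gamma\cdot\nabla\varphi\ge c$ on $\partial G\cap B(y,2)$. Returning to the original units and applying \eqref{ito2} to $r\varphi$, we obtain \eqref{barrier}.

For the first integral in \eqref{two}, fix $r$. Take a maximal $r$-separated subset $\{y_j\}$ of
\[
S_r=\partial G\cap B(0,2\eps)\cap\{\rho\ge3mr\}.
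\]
The balls $B(y_j,3mr)$ lie in $U$ and have bounded overlap. For $y\in B(y_j,2r)$ and $x\in B(y_j,3mr)\cap\{\delta\ge r\}$, we have $\osc(y,r)\le\osc(x,16m\delta(x))$. Thus \eqref{barrier} bounds $\int_{S_r}\osc(y,r)\,\sigma(\dd y)$ by
\begin{equation}\label{common}
\frac Cr\int_{U\cap\{r\le\delta\le3mr\}}\osc\big(x,16m\delta(x)\big)\,\pi(\dd x)+Cr .
\end{equation}
By \eqref{curv}, this is integrable over $(0,\eps)$ against $\dd r/r$.

Consider the second integral in \eqref{two}. On $\{\delta>\rho/(12m)\}$ we have $\osc(x,12m\delta(x))>\eps$, so \eqref{curv} applies directly. The integral over the remaining set is at most $\int_0^\eps r^{-2}\,\pi(Y_r)\,\dd r$, where
\[
Y_r=G\cap B(0,2\eps)\cap\{\delta\le r,\ 6mr\le\rho\le12mr\}.
\]
Let $\{y_j\}$ be a maximal $r$-separated set among the nearest boundary points to points of $Y_r$. The balls $B(y_j,2r)$ cover $Y_r$, and $3mr\le\rho(y_j)\le13mr$. On $B(y_j,3mr)\cap\{\delta\ge r\}$ we have $\rho<16m\delta$, hence $\osc(x,16m\delta(x))>\eps$. So \eqref{barrier} bounds $r^{-1}\pi(Y_r)$ by \eqref{common} as well, with $C$ depending on $\eps$. This proves \eqref{two}.

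\medskip\noindent\textit{Step 3.} We now estimate $\nabla q$. Define the $\frac12$-\textsc{Lipschitz} function
\[
R(x)=\max\{\delta(x)/2,\ \rho(x)/(12m)\}.
\]
Fix $x\in G\cap B(0,\eps)$ and an index $i$, and write $R=R(x)$, $\delta=\delta(x)$. If $R\le\delta$, put $u(\tau,y)=\partial_{x_i}g_\tau(y-x)$.

If $R>\delta$, then $R<\rho(x)$. Let $\bar x$ be a boundary point nearest to $x$, and let $n=(x-\bar x)/\delta$. The ball $B(x,\delta)\subset G$ touches the boundary at $\bar x$, which forces $N(\bar x)=\{n\}$. Put $\bar\gamma=\Gamma(\bar x,n)$. Let $H$ be the hyperplane through $\bar x$ orthogonal to $n$, and let $z^*$ denote the mirror image of a point $z$ in $H$. Consider the classical half-space kernel
\[
\Phi(\tau,y,z)=g_\tau(y-z)-g_\tau(y-z^*)-2\int_0^\infty(n\cdot\nabla g_\tau)(y-z^*+\lambda\bar\gamma)\,\dd\lambda ,
\]
and put $u(\tau,y)=\partial_{z_i}\Phi(\tau,y,x)$. The kernel solves the heat equation in $(\tau,y)$. For $y\in H$, the operator $\bar\gamma\cdot\nabla_y$ sends its first two terms together to $-2(n\cdot\nabla g_\tau)(y-z^*)$, and its last term to the opposite. Thus $\bar\gamma\cdot\nabla_yu=0$ on $H$.

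By \eqref{flat}, for small $\eps$ the set $\overline G\cap B(x,R)$ lies in the cone
\[
\mathcal C=\big\{y:\ (y-\bar x)\cdot n\ge-|y-\bar x|/(4C_\Gamma)\big\}.
\]
For $y\in\mathcal C$, the length of $y-x^*+\lambda\bar\gamma$ is at least each of
\[
\delta+\lambda-|y-\bar x|/(4C_\Gamma)\qquad\text{and}\qquad|y-\bar x|-C_\Gamma(\delta+\lambda).
\]
Hence it is at least $c\,(|y-x|+\delta+\lambda)$. From $|\nabla^kg_\tau(z)|\le C(\sqrt\tau+|z|)^{-d-k}$ we deduce
\begin{equation}\label{ker}
|\nabla_y^ku(\tau,y)|\le C\,(\sqrt\tau+|y-x|)^{-d-1-k},\qquad y\in\mathcal C,\quad k=0,1,2 .
\end{equation}
In the case $R\le\delta$, this bound holds for all $y$.

Let $y\in\partial G\cap B(x,R)$, and let $\gamma$ be admissible at $y$. Note that $|y-\bar x|\le2|y-x|$. By \eqref{flat}, the segment from $y$ to its projection on $H$ has length at most $C\osc(y,2|y-x|)\,|y-x|$. It lies in $\mathcal C$ and, for small $\eps$, stays at distance at least $|y-x|/2$ from $x$. Comparing $\gamma$ with $\bar\gamma$, and $y$ with its projection, we find
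\begin{equation}\label{ker2}
|\gamma\cdot\nabla_yu(\tau,y)|\le C\osc(y,2|y-x|)\,(\sqrt\tau+|y-x|)^{-d-2}.
\end{equation}

Take a cut-off function $\chi$ supported in $B(x,R)$ and equal to $1$ on $B(x,R/2)$, with $|\nabla^k\chi|\le CR^{-k}$. Apply \eqref{ito} to $\varphi(r,y)=\chi(y)\,u(t+\eta-r,y)$, and let $\eta\downarrow0$. The first term on the left tends to $\partial_iq(t,x)$, because the last two terms of $\Phi$ contribute nothing in the limit. Estimate the other terms by \eqref{ker} and \eqref{ker2}, and integrate over $t$, using
\[
\int_0^\infty(\sqrt\tau+a)^{-d-1-k}\,\dd\tau=Ca^{1-d-k}.
\]
With $B=B(x,R)$, the result is
\begin{equation}\label{grad}
\begin{split}
\int_0^T|\nabla q(t,x)|\,\dd t\le{}&C\,\frac{\pi(B)}{R^{d+1}}+C\,\frac{\sigma(B)}{R^{d}}+C\int_B\frac{\alpha(\dd y)}{|y-x|^{d-1}}\\
&+C\int_B\frac{\osc(y,2|y-x|)}{|y-x|^d}\,\sigma(\dd y).
\end{split}
\end{equation}

Integrate this over $x\in G\cap B(0,\eps)$. If $y\in B(x,R(x))$, then $|y|<2\eps$ and $R(x)/2\le R(y)\le3R(x)/2$. By \textsc{Fubini}'s theorem, the first term is controlled by the second integral in \eqref{two}. The next two are controlled by the total masses of $\sigma$ and $\alpha$. In the last term, $2|y-x|\le4R(y)=\rho(y)/(3m)$, so this term is controlled by the first integral in \eqref{two}.

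This proves \eqref{goal} near every boundary point. Near an interior point it follows from \eqref{grad}, derived with the free kernel and a small constant $R$. By compactness \eqref{goal} holds, and $\hat X$ is a semimartingale.

\medskip\noindent\textit{Step 4.} It remains to identify $\nu$. We return to the original drift $b$. Let $\qq$ be the measure in Step 3 of section \ref{sec4}, let $\cV$ be the space constructed under $\qq$, and let $\Sigma$ be the set from the proof of Lemma \ref{mirror}.

For $(u,\kappa,\alpha)\in\cV$, the measure $\kappa$ is absolutely continuous off $(0,T)\times\partial G$. By \eqref{sing}, $D^su$ is carried by $(0,T)\times\partial G$. Moreover, $u(t,\cdot)$ vanishes outside the \textsc{Lipschitz} domain $G$. The restriction of $Du(t,\cdot)$ to $\partial G$ is therefore the trace of $u(t,\cdot)$, times $n$, times surface measure \cite[section 3.8]{AFP}. Almost every boundary point is regular. So we may take $\Sigma$ inside
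\[
\Sigma_0:=(0,T)\times\{y\in\partial G:\ y\text{ is regular}\},
\]
and $\nu=n$ on $\Sigma$. Formula \eqref{decomp2} will follow from \eqref{decomp}, once we know that $L$ does not grow while $(t,X_t)\in\Sigma_0\setminus\Sigma$.

The triple $(p^\qq,\kappa,0)$ corresponding to $t=T$, $F=\Omega$ belongs to $\cV$. It satisfies $\partial_tp^\qq+\dv J=0$, with the finite measure $J=\kappa-\frac12Dp^\qq$. In a chart, let $h=x_d-f(x')$, and let $h^a$ be its mollification at scale $a$. The function $f$ is \textsc{Lipschitz} and has one-sided directional derivatives everywhere. Hence $\nabla h^a$ converges boundedly and everywhere, as $a\downarrow0$, to a field $\Xi$. At regular boundary points, $\Xi$ is a positive multiple of $n$.

Test the equation with $\varphi\,\eta\tanh(h^a/\eta)$, where $\varphi\in C_c^\infty(\cO)$ is supported over the chart. Let $a\downarrow0$, and then $\eta\downarrow0$. We obtain $\int_{\{h=0\}}\varphi\,\Xi\cdot\dd J=0$. Thus $n\cdot J=0$ on $\Sigma_0$. On $\Sigma_0\setminus\Sigma$ we have $Dp^\qq=0$, and $\gamma\cdot n=1$ at regular points. Consequently,
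\[
\ev^\qq\int_0^T\one_{\Sigma_0\setminus\Sigma}(t,X_t)\,\dd L_t=\int_{\Sigma_0\setminus\Sigma}n\cdot\dd\kappa=0 ,
\]
which completes the proof. \hfill$\Box$

\section{The disc}\label{sec6}

\noindent\textit{Proof of Theorem \ref{sharp}. Step 1.} Let $X$ be a stationary RBM with angle $\theta$. Then
\begin{equation}\label{radial}
\dd|X_t|^2=2X_t\cdot\dd W_t+2\,\dd t-2\cos\theta(X_t)\,\dd L_t ,
\end{equation}
so $L_T$ is square-integrable. Let $\mu_0$ be the law of $X_0$, and put $\sigma(B)=T^{-1}\ev\int_0^T\one_B(X_t)\,\dd L_t$. With $\gamma(z)=-ze^{i\theta(z)}$, \textsc{It\^o}'s formula gives
\begin{equation}\label{BAR}
\frac12\int\Delta\varphi\,\dd\mu_0+\int\gamma\cdot\nabla\varphi\,\dd\sigma=0
\end{equation}
for smooth $\varphi$. In particular $\sigma\neq0$.

Taking $\varphi=z^k$, we find $\int z^ke^{i\theta}\,\dd\sigma=0$ for all $k\ge1$. By the theorem of \textsc{F.\ \& M.\ Riesz} (see \cite{G}), $e^{i\theta}\sigma=H\,|\dd z|$ for a nonzero function $H$ in the \textsc{Hardy} space $H^1$. Its values lie in the sector $|\arg|\le\max|\theta|<\pi/2$. Thus $\arg H$ is bounded and harmonic with boundary values $\theta$, so $\arg H=\theta$ in $\mathbb D$.

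For $\varphi$ vanishing on the circle, \eqref{BAR} and \textsc{Green}'s formula give
\[
\frac12\int\Delta\varphi\,\dd\mu_0=\int_{\partial\mathbb D}\partial_r\varphi\,\operatorname{Re}H\,|\dd z|=\int_{\mathbb D}\Delta\varphi\,\operatorname{Re}H .
\]
Here $\Delta\varphi$ is an arbitrary smooth function. Hence
\begin{equation}\label{pdisc}
p=2\operatorname{Re}H=2|H|\cos\theta,\qquad|\fs|=\frac{|\dd H/\dd z|}{|H|\cos\theta}=\frac{|\nabla\theta|}{\cos\theta}\,,
\end{equation}
and $H=c\,e^{i\theta-\tilde\theta}$, with $\tilde\theta$ the conjugate function and $c$ a normalizing constant. The stated criterion now follows from Theorem \ref{main}.

\medskip\noindent\textit{Step 2.} We construct such a process by smooth approximation, as in \cite{BCMR}. Let $r_j\uparrow1$. For the smooth angle $\theta(r_j\,\cdot)$, equation \eqref{disc} defines a strong \textsc{Markov} process with an invariant law \cite{LS}, \cite{BCMR}. Let $(X^j,W^j,L^j)$ be a stationary solution. By \eqref{pdisc}, $X^j_t$ has density $p(r_j\,\cdot)$, where $p$ is defined from $\theta$ by the formulas above. These densities converge to $p$ in $L^1$.

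By \eqref{radial} and the continuity of the one-dimensional \textsc{Skorokhod} map, the processes $L^j$ are tight; hence so are the triples. Any limit point solves \eqref{disc} and has marginal density $p$.

For bounded continuous $\varphi$, the functions $(h,x)\mapsto\ev_x\varphi(X^j_h)$ are uniformly bounded solutions of the heat equation inside the disc. For fixed $h>0$, a subsequence converges locally uniformly in $\mathbb D$ to some function $\psi$. As $X_t\in\mathbb D$ a.s., we may pass to the limit in the \textsc{Markov} property. We find that the conditional expectation of $\varphi(X_{t+h})$, given the past of $(X,W,L)$ up to time $t$, is $\psi(X_t)$. This yields Assumption \ref{A1}(i), since making the filtration right-continuous affects only countably many $t$.

\medskip\noindent\textit{Step 3.} By monotonicity, \eqref{fern} is equivalent to
\begin{equation}\label{series}
\sum_{l\ge0}2^{l/2}\,\omega\big(2^{-2^l}\big)<\infty .
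\end{equation}
Suppose that this holds, and that $\theta$ has modulus $\omega$ with respect to arc length. Let $a_j^2$ be the sum of the squared moduli of the \textsc{Fourier} coefficients of $\theta$ over $2^j\le|n|<2^{j+1}$. Averaging $\|\theta(e^{ih}\,\cdot)-\theta\|_2^2$ over $0<h<2^{-k}$ gives $\sum_{j\ge k}a_j^2\le C\omega(2^{-k})^2$. Apply the \textsc{Cauchy-Schwarz} inequality on each block $2^l\le j<2^{l+1}$. With norms taken on the unit circle, we get
\[
\int_0^1\|(\nabla\theta)(r\,\cdot)\|_2\,\dd r\le C\sum_ja_j\le C+C\sum_l2^{l/2}\,\omega\big(2^{-2^l}\big)<\infty .
\]
By \textsc{Zygmund}'s theorem, the conjugate of a continuous function has exponential moments of all orders (see \cite{G}). So $H\in H^2$, and
\[
\int_{\mathbb D}|\nabla p|=2\int_{\mathbb D}|H|\,|\nabla\theta|<\infty .
\]
Hence \eqref{crit} holds.

\medskip\noindent\textit{Step 4.} Suppose that \eqref{series} fails. Put
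\[
h_l=4^{-2^{l+1}},\qquad c_l=\omega(h_{l+1})-\omega(h_{l+2}),\qquad l\ge0 .
\]
Since $\omega(h_{l+1})=\sum_{k\ge l}c_k$, an interchange of summations shows that $\sum_l2^{l/2}c_l=\infty$. We use complex \textsc{Riesz} products, a device of \textsc{Salem} and \textsc{Zygmund}. For a small constant $\eps>0$, define
\[
\theta(e^{ix})=\eps\sum_{l\ge0}c_l\operatorname{Im}\Pi_l(x),\qquad\Pi_l(x)=\prod_{2^l\le j<2^{l+1}}\big(1+i\,2^{-l/2}\cos(4^jx)\big).
\]
Each $\Pi_l$, and each of its partial products, is bounded by $\sqrt e$. The degree of $\Pi_l$ is at most $1/h_l$. By \textsc{Bernstein}'s inequality, the oscillation of $\theta$ over an arc of length $h$ is at most $C\eps\sum_lc_l\min(1,h/h_l)$. The terms with $h_{l+1}\le h$ sum to at most $\omega(h)$. For each of the others, concavity and $h_{l+1}=h_l^2$ give
\[
c_l\,h/h_l\le\omega(h_{l+1})\,h/h_l\le\omega(h)\,h_l .
\]
So for small $\eps$ the function $\theta$ has modulus $\omega$, and its supremum norm is as small as we wish.

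For $2^l\le j<2^{l+1}$ put $a_j=\eps\,c_l\,2^{-l/2}$. Then $S_n:=\sum_{j\le n}a_j\to\infty$. Telescoping the products gives $\theta=\sum_j\theta_j$, where
\[
\theta_j(e^{ix})=a_j\cos(4^jx)\operatorname{Re}\prod_{2^l\le k<j}\big(1+i\,2^{-l/2}\cos(4^kx)\big).
\]
The last product has mean $1$ and degree less than $4^j/3$. Hence the frequencies of $\theta_j$ have moduli between $\frac23\,4^j$ and $\frac43\,4^j$, and the \textsc{Fourier} coefficient of $\theta$ at $4^j$ is $a_j/2$. The part of $\theta_j$ with positive frequencies is bounded by $Ca_j$. \textsc{Bernstein}'s inequality and the maximum principle then give
\[
|\nabla\theta_j(z)|\le C\,a_j\,4^j\,|z|^{4^j/2-1}.
\]
On the annulus $\mathcal A_j=\{4^{-j-1}<1-|z|\le4^{-j}\}$ we therefore have
\begin{equation}\label{ann}
\int_{\mathcal A_j}|\nabla\theta|\ge c\,a_j,\qquad\sup_{\mathcal A_j}|\nabla\theta|\le C\,4^j\,b_j,\qquad b_j:=\sum_ka_k\,4^{-|k-j|}.
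\end{equation}
The lower bound comes from integrating $\partial_r\theta$ against $e^{-i4^jx}$ on circles. Note that $\sum_{j\le n}b_j\le CS_n$ for large $n$.

Let $X$ be a stationary RBM with angle $\theta$, and put
\[
\mathcal B_n=\bigcup_{1\le j\le n}\mathcal A_j,\qquad I_n=\int_0^T\big(\one_{\mathcal B_n}|\nabla\theta|\big)(X_t)\,\dd t .
\]
By \eqref{radial} and \textsc{Tanaka}'s formula, the local times of $|X|^2$ are bounded in $L^2$, uniformly in the level. By the occupation formula, the time spent in $\mathcal A_j$ has $L^2$-norm at most $C4^{-j}$. Thus \eqref{ann} gives $\ev I_n^2\le CS_n^2$.

On the other hand, $1/p\le C\operatorname{Re}(1/H)$ has bounded means on circles. So \eqref{ann} also gives $\int_{\mathcal B_n}|\nabla\theta|/p\le CS_n$. By the \textsc{Cauchy-Schwarz} inequality,
\[
\ev I_n=T\int_{\mathcal B_n}|\nabla\theta|\,p\ \ge\ T\,\frac{\big(\int_{\mathcal B_n}|\nabla\theta|\big)^2}{\int_{\mathcal B_n}|\nabla\theta|/p}\ \ge\ c\,S_n .
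\]
The \textsc{Paley-Zygmund} inequality now shows that $\pp(I_n\ge cS_n/2)$ is bounded away from zero for large $n$. Hence $\int_0^T|\nabla\theta(X_t)|\,\dd t=\infty$ with positive probability. By Step 1, $\hat X$ is not a semimartingale. \hfill$\Box$

\begin{thebibliography}{50}

\bibitem{A} \textsc{Alberti, G.} (1993) Rank one property for derivatives of functions with bounded variation. \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{123}, 239--274.

\bibitem{AFP} \textsc{Ambrosio, L., Fusco, N. \& Pallara, D.} (2000) \textit{Functions of Bounded Variation and Free Discontinuity Problems.} Oxford University Press.

\bibitem{APR} \textsc{Ambrosio, L., Ponce, A.C. \& Rodiac, R.} (2020) Critical weak-$L^p$ differentiability of singular integrals. \textit{Rev. Mat. Iberoam.} \textbf{36}, 2033--2072.

\bibitem{AGY} \textsc{Az\'ema, J., Gundy, R.F. \& Yor, M.} (1980) Sur l'int\'egrabilit\'e uniforme des martingales continues. \textit{Lecture Notes in Mathematics} \textbf{784}, 53--61.

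\bibitem{BCMR} \textsc{Burdzy, K., Chen, Z.-Q., Marshall, D. \& Ramanan, K.} (2017) Obliquely reflected Brownian motion in nonsmooth planar domains. \textit{Ann. Probab.} \textbf{45}, 2971--3037.

\bibitem{C} \textsc{Cattiaux, P.} (1988) Time reversal of diffusion processes with a boundary condition. \textit{Stochastic Process. Appl.} \textbf{28}, 275--292.

\bibitem{CCGL} \textsc{Cattiaux, P., Conforti, G., Gentil, I. \& L\'eonard, C.} (2023) Time reversal of diffusion processes under a finite entropy condition. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{59}, 1844--1881.

\bibitem{CFW} \textsc{Chen, Z.-Q., Fitzsimmons, P.J. \& Williams, R.J.} (1993) Reflecting Brownian motions: quasimartingales and strong Caccioppoli sets. \textit{Potential Anal.} \textbf{2}, 219--243.

\bibitem{CD} \textsc{Cobos, F. \& Dom\'inguez, \'O.} (2015) On Besov spaces of logarithmic smoothness and Lipschitz spaces. \textit{J. Math. Anal. Appl.} \textbf{425}, 71--84.

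\bibitem{DR} \textsc{De Philippis, G. \& Rindler, F.} (2016) On the structure of $\mathcal A$-free measures and applications. \textit{Ann. of Math.} \textbf{184}, 1017--1039.

\bibitem{D} \textsc{Dub\'edat, J.} (2004) Reflected planar Brownian motions, intertwining relations and crossing probabilities. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40}, 539--552.

\bibitem{F} \textsc{F\"ollmer, H.} (1986) Time reversal on Wiener space. \textit{Lecture Notes in Mathematics} \textbf{1158}, 119--129.

\bibitem{G} \textsc{Garnett, J.B.} (2007) \textit{Bounded Analytic Functions.} Revised First Edition. Springer, New York.

\bibitem{H} \textsc{Haj\l asz, P.} (1996) On approximate differentiability of functions with bounded deformation. \textit{Manuscripta Math.} \textbf{91}, 61--72.

\bibitem{HLS} \textsc{Harrison, J.M., Landau, H.J. \& Shepp, L.A.} (1985) The stationary distribution of reflected Brownian motion in a planar region. \textit{Ann. Probab.} \textbf{13}, 744--757.

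\bibitem{HP} \textsc{Haussmann, U.G. \& Pardoux, E.} (1986) Time reversal of diffusions. \textit{Ann. Probab.} \textbf{14}, 1188--1205.

\bibitem{K} \textsc{Kager, W.} (2007) Reflected Brownian motion in generic triangles and wedges. \textit{Stochastic Process. Appl.} \textbf{117}, 539--549.

\bibitem{LS} \textsc{Lions, P.-L. \& Sznitman, A.-S.} (1984) Stochastic differential equations with reflecting boundary conditions. \textit{Comm. Pure Appl. Math.} \textbf{37}, 511--537.

\bibitem{MNS} \textsc{Millet, A., Nualart, D. \& Sanz, M.} (1989) Integration by parts and time reversal for diffusion processes. \textit{Ann. Probab.} \textbf{17}, 208--238.

\bibitem{P} \textsc{Petit, F.} (1997) Time reversal and reflected diffusions. \textit{Stochastic Process. Appl.} \textbf{69}, 25--53.

\bibitem{RW} \textsc{Reiman, M.I. \& Williams, R.J.} (1988) A boundary property of semimartingale reflecting Brownian motions. \textit{Probab. Theory Relat. Fields} \textbf{77}, 87--97.

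\bibitem{Ru} \textsc{Rudin, W.} (1955) The radial variation of analytic functions. \textit{Duke Math. J.} \textbf{22}, 235--242.

\bibitem{SK} \textsc{Shkolnikov, M. \& Karatzas, I.} (2013) Time-reversal of reflected Brownian motions in the orthant. Preprint, \textit{arXiv:1307.4422}.

\bibitem{TW} \textsc{Taylor, L.M. \& Williams, R.J.} (1993) Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \textit{Probab. Theory Relat. Fields} \textbf{96}, 283--317.

\bibitem{Wa} \textsc{Walsh, J.B.} (1982) A non-reversible semi-martingale. \textit{S\'eminaire de Probabilit\'es} \textbf{16}, 212.

\bibitem{Wi} \textsc{Williams, R.J.} (1988) On time-reversal of reflected Brownian motions. \textit{Seminar on Stochastic Processes 1987}, 265--276. Birkh\"auser, Boston.

\end{thebibliography}

\end{document}
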